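\documentclass[a4paper,11pt,abstract=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ei}{E_{\downarrow}}
\newcommand{\T}{\mathcal{T}}

\title{Intrinsic entanglement and secret key of Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle two conjectures that relate the secret correlations in a bosonic Gaussian state to its Gaussian R\'enyi-2 entanglement of formation. Mi\v{s}ta and Tatham conjectured that this measure equals the Gaussian intrinsic entanglement. We show that equality holds for all states of $n_A+n_B$ modes if and only if $\min\{n_A,n_B\}\leq 2$. For an explicit six-mode state the gap survives regularisation, yet it closes for every state once a phase-conjugated copy is added, so the intrinsic entanglement is not additive. Our main tool is the Cayley transform, which leads to an isotropy condition for an antisymmetric matrix. We also prove the conjecture of Lami, Mi\v{s}ta and Adesso that the R\'enyi-2 entanglement of formation bounds the key rate of all interactive Gaussian protocols. This determines the rate for every pure Gaussian state.
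\end{abstract}

\tableofcontents

\section{Introduction}
Most schemes for continuous variable quantum key distribution use Gaussian states, Gaussian unitaries and homodyne detection, followed by classical processing. Gaussian operations cannot distil the entanglement of Gaussian states \cite{GC02}, but they can extract secret key from them. One would therefore like to know which entanglement measure describes the secrecy that is accessible with these means.

Two candidates have been studied. The first is the \emph{Gaussian R\'enyi-2 entanglement of formation} $E_2$ \cite{WGK04,AGS12}. It is the least R\'enyi-2 entanglement of a pure Gaussian state from which the given state arises by random displacements, and it is additive and monogamous \cite{LHAW17}. The second is the \emph{Gaussian intrinsic entanglement} $\Ei$ \cite{MT15,MT16}, which is modelled on the intrinsic information of classical cryptography \cite{MW99,GW00}. Here Alice and Bob choose Gaussian measurements, and an eavesdropper, Eve, replies with a Gaussian measurement on the purification that minimises their conditional mutual information.

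Mi\v{s}ta and Tatham found that the two measures agree on all states for which they could compute both, and they conjectured that $\Ei=E_2$ in general \cite{MT16}. Further examples were added in \cite{MB18}. The strongest results so far are due to Lami, Mi\v{s}ta and Adesso \cite{LMA23}. They proved $\Ei\leq E_2$, with equality for states that have no position-momentum correlations in suitable local coordinates. This class contains all two-mode states. They also showed that $E_2$ bounds the Gaussian key rate if the communication is one-way, or if it starts only after all modes have been measured. For general interactive protocols they obtained the bound $2E_2$ and conjectured that the factor of two can be removed.

The aim of this paper is to decide both conjectures. The first turns out to be false in general, and the second is true.

Our starting point is an idea that Idel, Lercher and Wolf used to study the cost of squeezing \cite{ILW16}. The pure covariance matrices $\gamma$ below a given covariance matrix $V$ do not form a convex set, but their images under the inverse Cayley transform $\gamma\mapsto(\gamma-\id)(\gamma+\id)^{-1}$ are the solutions of a linear matrix inequality. In Section \ref{sec:cert} we apply this to $E_2$. Semidefinite duality, followed by a second Cayley transform on the dual variable, shows that an optimal $\gamma$ is certified by a real antisymmetric matrix $K$ with two rows for each entangled pair of modes in $\gamma$.

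In Section \ref{sec:gie} we use $K$ to study the intrinsic entanglement. If one can pick a direction for each entangled pair such that $K$ vanishes on the span of these directions, then homodyne detection attains $E_2$. For two pairs this is always possible, and for three it need not be. We obtain
\begin{align*}
 \Ei=E_2\ \text{ on all states of $n_A+n_B$ modes}
 \quad\Longleftrightarrow\quad \min\{n_A,n_B\}\leq 2 .
\end{align*}
In our counterexample the gap grows linearly with the number of copies, even under collective measurements. A modified form of the conjecture does hold for every state: if $\overline V$ describes the phase-conjugated state, then
\begin{align*}
 E_2(V)=\tfrac12\,\Ei(V\oplus\overline V).
\end{align*}

Section \ref{sec:key} treats interactive protocols. We again write the state as a randomly displaced pure state and follow a potential function through each allowed operation. This part does not need the Cayley transform. It shows that the two-way Gaussian key rate is at most $E_2$, with equality for pure states. We compare with earlier work and list the remaining questions in Section \ref{sec:disc}.

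\section{Preliminaries}
This section fixes the notation and collects the known facts that we use. All logarithms are natural.

\subsection{Covariance matrices and Gaussian measurements}
Order the quadratures of $n$ modes as $(q_1,p_1,\ldots,q_n,p_n)$ and let
\begin{align*}
 \sigma=\bigoplus\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \zeta=\bigoplus\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{align*}
with sizes determined by the context. If all positions are listed first, $\sigma$ becomes $J=\left(\begin{smallmatrix}0&\id\\-\id&0\end{smallmatrix}\right)$. A \emph{covariance matrix} is a real symmetric matrix $\tau\geq i\sigma$, and the vacuum corresponds to $\id$. An equivalent condition is
\begin{align}
 \tau>0,\qquad \sigma\tau\sigma^T\geq\tau^{-1}. \label{eq:heis}
\end{align}
In particular $\det\tau\geq1$. The Gaussian state is pure if and only if $\det\tau=1$, that is, if and only if equality holds in (\ref{eq:heis}). We then call $\tau$ \emph{pure}. Phase conjugation reverses all momenta and maps $V$ to $\overline V:=\zeta V\zeta$.

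A Gaussian measurement is specified by a covariance matrix $\Gamma$. On a Gaussian state with covariance matrix $\tau$, its outcome is normally distributed with covariance proportional to $\tau+\Gamma$. If only the second of two subsystems is measured, the first is left with the covariance matrix
\begin{align}
 \tau_{11}-\tau_{12}(\tau_{22}+\Gamma)^{-1}\tau_{21}. \label{eq:schur}
\end{align}
All Gaussian operations can be composed of vacuum ancillas, Gaussian unitaries, homodyne detection and discarding \cite{GC02}.

For a positive definite matrix $X$ with diagonal blocks $X_A$ and $X_B$, put
\begin{align*}
 I(X):=\frac12\log\frac{\det X_A\det X_B}{\det X}.
\end{align*}
This is the mutual information between the two parts of a normal vector with covariance $X$. Its gradient is $\frac12(X_A^{-1}\oplus X_B^{-1}-X^{-1})$. For pure $\gamma$ we have
\begin{align}
 \tfrac12 I(\gamma)=\tfrac12\log\det\gamma_A=\tfrac12\log\det\gamma_B, \label{eq:pure}
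\end{align}
which is the R\'enyi-2 entropy of either marginal.

\subsection{The two entanglement measures}
\begin{dfn}[\cite{AGS12,MT16}]
Let $V$ be a covariance matrix of $n_A+n_B$ modes. Then
\begin{align*}
 E_2(V)&:=\min\{\tfrac12I(\gamma)\mid \gamma\leq V,\ \gamma\text{ pure}\},\\
 \Ei(V)&:=\sup_{\Gamma_A,\Gamma_B}\ \inf_{\Gamma_E}\ I(V_{AB|E}+\Gamma_A\oplus\Gamma_B).
\end{align*}
Here $\Gamma_A,\Gamma_B,\Gamma_E$ range over covariance matrices, and $V_{AB|E}$ is the matrix (\ref{eq:schur}) obtained by performing the measurement $\Gamma_E$ on the purifying modes of a Gaussian purification.
\end{dfn}
The value of $\Ei$ does not depend on the purification. Eve's measurement may be noisy, and this accounts for the classical channel in the definition of intrinsic information \cite{MT15}. It is convenient to eliminate the purification altogether.

\begin{lem}\label{lem:eve}
Let $\T(V):=\{\tau\text{ real symmetric}\mid i\sigma\leq\tau\leq V\}$. Then
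\begin{align}
 \Ei(V)=\sup_{\Gamma_A,\Gamma_B}\ \min_{\tau\in\T(V)}I(\tau+\Gamma_A\oplus\Gamma_B). \label{eq:gie}
\end{align}
Moreover, every element of $\T(V\oplus\id)$ has the form $\tau\oplus\id$ with $\tau\in\T(V)$.
\end{lem}
This is a standard computation, which we give in Appendix \ref{app:eve}. We also need the known upper bound on $\Ei$, including an intermediate step.

\begin{lem}[cf.\ \cite{LMA23}]\label{lem:upper}
For pure $\gamma$ and all covariance matrices $\Gamma_A,\Gamma_B$,
\begin{align*}
 I(\gamma+\Gamma_A\oplus\Gamma_B)\leq I(\gamma+\Gamma_A\oplus0)\leq\tfrac12I(\gamma).
\end{align*}
Consequently $\Ei(V)\leq E_2(V)$.
\end{lem}
\begin{proof}
The first inequality is data processing. The middle term equals $\frac12\log(\det\gamma_B/\det\gamma_B')$, where $\gamma_B'$ is Bob's covariance matrix after Alice's measurement. Now use $\det\gamma_B'\geq1$ and (\ref{eq:pure}). The last claim follows by inserting an optimal $\gamma$ into (\ref{eq:gie}).
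\end{proof}

\subsection{The Cayley transform and the geometric mean}
The Cayley transform and its inverse are
\begin{align*}
 \Ca(H)=2(\id-H)^{-1}-\id,\qquad \Ca^{-1}(X)=\id-2(\id+X)^{-1}.
\end{align*}
They map the Hermitian matrices with $\|H\|<1$ and the positive definite matrices onto each other. They preserve strict and non-strict matrix inequalities, and $\Ca^{-1}(X^{-1})=-\Ca^{-1}(X)$. Let $\mathcal H$ be the space of real symmetric matrices that anticommute with $J$.

\begin{prop}[{\cite[Section 4.1]{ILW16}}]\label{prop:cayley}
The pure covariance matrices $\gamma\leq V$ are exactly the matrices $\Ca(H)$ with $H\in\mathcal H$ and $H\leq\Ca^{-1}(V)$.
\end{prop}
The condition $\|H\|<1$ is automatic here, because $\Ca^{-1}(V)<\id$ and the spectrum of $H$ is symmetric about zero. Among the real symmetric matrices, the orthogonal complement of $\mathcal H$ consists of those that commute with $J$. These are the matrices
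\begin{align*}
 \Pi^{\R}:=\begin{pmatrix}\re\Pi&-\im\Pi\\ \im\Pi&\re\Pi\end{pmatrix},\qquad \Pi\text{ Hermitian},
\end{align*}
where real and imaginary parts are taken entrywise. The map $\Pi\mapsto\Pi^\R$ respects inverses, and $\Pi^\R\geq0$ if and only if $\Pi\geq0$. By (\ref{eq:heis}) we have $\tau+J\tau J^T\geq\tau+\tau^{-1}\geq2\id$, so that
\begin{align}
 \tr[\Pi^\R(\tau-\id)]\geq0\qquad\text{for all }\Pi\geq0,\ \tau\geq iJ. \label{eq:passive}
\end{align}

The geodesic between positive definite matrices $X_0$ and $X_1$ is $X_s=X_0^{1/2}(X_0^{-1/2}X_1X_0^{-1/2})^sX_0^{1/2}$, $s\in[0,1]$. Its midpoint is the geometric mean $X_0\#X_1$, and $X_s\#X_{s'}=X_{(s+s')/2}$. The mean is monotone in both arguments, commutes with inversion and with invertible congruences, and satisfies
\begin{align}
 \det(X\#Y)=\sqrt{\det X\det Y},\qquad L(X\#Y)L^T\leq(LXL^T)\#(LYL^T) \label{eq:ando}
\end{align}
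for every $L$ of full row rank \cite[Chapters 4 and 6]{Bha07}. It follows from (\ref{eq:ando}) that $I$ is convex along geodesics, as observed in \cite{LHAW17}.

\section{A certificate for the entanglement of formation}\label{sec:cert}
We first introduce coordinates adapted to a pure state, and then use them to describe the minimisers in the definition of $E_2$.

\subsection{The frame of a pure state}
Both measures are invariant under local symplectic transformations. Up to such transformations, a pure Gaussian state $\gamma$ is a product of $m\leq\min\{n_A,n_B\}$ two-mode squeezed states with parameters $r_1,\ldots,r_m>0$ and of unpaired vacuum modes \cite{BR03}. Let $\alpha$ collect Alice's $2m$ quadratures of the paired modes, and let $\beta$ collect Bob's, with the signs of his momenta reversed. Put
\begin{align*}
 r=\bigoplus_{j=1}^m r_j\id_2,\qquad c=\cosh 2r,\qquad t=\tanh2r,\qquad
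 \theta=\begin{pmatrix}0&t\\t&0\end{pmatrix}.
\end{align*}
Writing $c$ also for $c\oplus c$, the covariance matrix of $(\alpha,\beta)$ is $c(\id+\theta)$. Hence $\frac12I(\gamma)=\sum_j\log\cosh 2r_j$. The variables
\begin{align}
 x:=e^{-r}(\alpha+\beta)/\sqrt2,\qquad y:=e^{r}\sigma(\alpha-\beta)/\sqrt2 \label{eq:frame}
\end{align}
obey the commutation relations of $2m$ positions and $2m$ momenta. Together with the quadratures of the unpaired modes they form the \emph{frame} of $\gamma$. Since $c(\id\pm t)=e^{\pm2r}$, we have $\gamma=\id$ in this frame. The function $I$ always refers to the original splitting between Alice and Bob.

For a symmetric matrix $W$ that transforms like a covariance matrix, let $W_{(x,y)}$ be its block belonging to $(x,y)$ and define
\begin{align*}
 [W]:=(t^{1/2}\oplus t^{1/2})\,W_{(x,y)}\,(t^{1/2}\oplus t^{1/2}),\qquad Z:=\id_{2m}\oplus(-\id_{2m}).
\end{align*}

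\begin{dfn}
For an orthogonal projection $P$ on $\R^{2m}$ that commutes with $t$, let $I_P(\tau)$ be the mutual information between $P\alpha$ and $P\beta$ in a normal distribution with covariance $\tau$. We call $P$ \emph{admissible} if in addition $\sigma P\sigma^T=\id-P$.
\end{dfn}
If $P$ is admissible, then so is $\id-P$. Admissibility also implies $P\sigma P=0$, so that $P\alpha$ and $P\beta$ can be measured by homodyne detection.

\begin{lem}\label{lem:deriv}
For admissible $P$ we have $I_P(\gamma)=\frac12I(\gamma)$. For every symmetric $W$,
\begin{align}
 \frac{d}{ds}\Big|_{s=0}I(\gamma+sW)&=\tfrac12\tr\big(Z[W]\big), \label{eq:dI}\\
 \frac{d}{ds}\Big|_{s=0}I_P(\gamma+sW)&=\tfrac12\tr\big((P\oplus(P-\id))[W]\big). \label{eq:dIP}
\end{align}
\end{lem}
\begin{proof}
As $\id-t^2=c^{-2}$, we have $I_P(\gamma)=\tr(P\log c)$. This equals $\frac12\tr\log c=\frac12I(\gamma)$, because $\sigma$ commutes with $c$. The gradient of $I_P$ at $\gamma$, in the coordinates $(\alpha,\beta)$, is
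\begin{align*}
 G_P:=\tfrac12c^{-1}\theta(\id+\theta)^{-1}(P\oplus P).
\end{align*}
In the coordinates $(\alpha\pm\beta)/\sqrt2$ this matrix is block diagonal, with blocks $\pm\frac12te^{\mp2r}P$. By (\ref{eq:frame}),
\begin{align}
 \tr(G_PW)=\tfrac12\tr\big((P\oplus(-\sigma P\sigma^T))[W]\big). \label{eq:GP}
\end{align}
This identity holds for every symmetric $P$ commuting with $t$, and it gives (\ref{eq:dIP}). The gradient of $I$ at $\gamma$ vanishes on the unpaired modes and equals $G_{\id}$ on the paired ones, which gives (\ref{eq:dI}).
\end{proof}

\subsection{Existence of certificates}
\begin{dfn}
Let $\gamma\leq V$ be pure. A \emph{certificate} for $(V,\gamma)$ is a real antisymmetric $2m\times2m$ matrix $K$ with $\|K\|<1$ and
\begin{align*}
 \begin{pmatrix}K&\id\end{pmatrix}[V-\gamma]\begin{pmatrix}K&\id\end{pmatrix}^T=0 .
\end{align*}
\end{dfn}
In words, the noise that turns $\gamma$ into $V$ leaves the $2m$ observables $t^{1/2}y+Kt^{1/2}x$ untouched. For $m=0$ the condition is empty.

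\begin{thm}\label{thm:cert}
Let $\gamma\leq V$ be pure. If $(V,\gamma)$ has a certificate, then $E_2(V)=\frac12I(\gamma)$. If $V>i\sigma$, the converse holds as well.
\end{thm}
The proof rests on the following identity.

\begin{lem}\label{lem:identity}
For real antisymmetric $K$ with $\|K\|<1$,
\begin{align*}
 \Lambda_K:=\Ca(iK)^\R-Z=2\begin{pmatrix}K&\id\end{pmatrix}^T(\id+K^2)^{-1}\begin{pmatrix}K&\id\end{pmatrix}\geq0 .
\end{align*}
In particular, $K$ is a certificate if and only if $\tr(\Lambda_K[V-\gamma])=0$.
\end{lem}
\begin{proof}
We have $\id+K^2=\id-K^TK>0$ and $\Ca(iK)=(\id+K^2)^{-1}(\id-K^2+2iK)$. The identity follows by comparing the four blocks. The last claim uses $[V-\gamma]\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cert}]
We may assume $m\geq1$, and we work in the frame of $\gamma$.

Let $K$ be a certificate and let $\gamma'\leq V$ be pure. The geodesic from $\id$ to $\gamma'$ has initial velocity $\log\gamma'\in\mathcal H$. The matrix $[\log\gamma']$ also anticommutes with $J$, so it is orthogonal to $\Ca(iK)^\R$. Since $\log\gamma'\leq\gamma'-\id\leq V-\id$,
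\begin{align*}
 \tr(Z[\log\gamma'])=-\tr(\Lambda_K[\log\gamma'])\geq-\tr(\Lambda_K[V-\id])=0 .
\end{align*}
By (\ref{eq:dI}) and convexity along the geodesic, $I(\gamma')\geq I(\gamma)$.

Conversely, let $V>iJ$ and let $\gamma$ be optimal. Extend $t$ by zero on the unpaired modes to a matrix $t_0$ and put $Z_0=t_0\oplus(-t_0)$, so that $\tr(Z[W])=\tr(Z_0W)$. The set in Proposition \ref{prop:cayley} is convex and contains $0$, and $\Ca(sH)=\id+2sH+O(s^2)$. By (\ref{eq:dI}), the point $H=0$ therefore solves the semidefinite programme
\begin{align*}
 \min\{\tr(Z_0H)\mid H\in\mathcal H,\ H\leq\Ca^{-1}(V)\}.
\end{align*}
Williamson's theorem gives $V=S^TDS>S^TS$ with $S$ symplectic, so this programme is strictly feasible. By strong duality \cite[Section 5.9]{BV04} there is a real $\Lambda\geq0$ such that $\tr(\Lambda\,\Ca^{-1}(V))=0$ and $Z_0+\Lambda$ is orthogonal to $\mathcal H$. The matrices $\Ca^{-1}(V)$ and $V-\id$ are positive semidefinite and have the same kernel. Hence, for some Hermitian $\Pi_0$,
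\begin{align}
 \Pi_0^\R-Z_0\geq0,\qquad \tr[(\Pi_0^\R-Z_0)(V-\id)]=0. \label{eq:dual}
\end{align}

It remains to bring $\Pi_0$ into the required form. Conjugation with $J$ shows that $\Pi_0^\R\geq-Z_0$ as well, so $\Pi_0\geq0$. Let $\Pi_1$ be its Schur complement on the paired modes, defined by $z^*\Pi_1z=\min_w(z,w)^*\Pi_0(z,w)$. Then $\Pi_1\oplus0\leq\Pi_0$. As $Z_0$ vanishes on the unpaired modes, the matrix $\Pi:=t^{-1/2}\Pi_1t^{-1/2}$ satisfies $\Pi^\R\geq\pm Z$.

A null vector of $\Pi^\R$ would be annihilated by both $\Pi^\R+Z$ and $\Pi^\R-Z$, and thus by $Z$. So $\Pi>0$, and $(\Pi^\R)^{-1/2}Z(\Pi^\R)^{-1/2}$ is a contraction. This means $Z(\Pi^\R)^{-1}Z\leq\Pi^\R$. In terms of the complex conjugate $\Pi^T$ of $\Pi$, it reads
\begin{align*}
 (\Pi^T)^{-1}\leq\Pi .
\end{align*}
We now apply the inverse Cayley transform to this inequality. For $Y:=\Ca^{-1}(\Pi)$ it becomes $-Y^T\leq Y$, that is, $\re Y\geq0$. Put $K:=\im Y$. Then $K$ is antisymmetric, $\|K\|\leq\|Y\|<1$, and $iK\leq Y$. Therefore $\Ca(iK)\leq\Pi$, and (\ref{eq:dual}) gives
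\begin{align*}
 0\leq\tr(\Lambda_K[V-\id])\leq\tr\big((\Pi^\R-Z)[V-\id]\big)\leq\tr[(\Pi_0^\R-Z_0)(V-\id)]=0 .
\end{align*}
Thus $K$ is a certificate.
\end{proof}

\section{The intrinsic entanglement of multimode states}\label{sec:gie}
We can now decide the conjecture of Mi\v{s}ta and Tatham.

\begin{thm}\label{thm:main}
If $\min\{n_A,n_B\}\leq2$, then $\Ei(V)=E_2(V)$ for every covariance matrix $V$ of $n_A+n_B$ modes. If $\min\{n_A,n_B\}\geq3$, there are a covariance matrix $V$ of $n_A+n_B$ modes and a $\delta>0$ such that
\begin{align}
 \Ei(V^{\oplus k})\leq k\,(E_2(V)-\delta)\qquad\text{for all }k\geq1. \label{eq:gap}
\end{align}
\end{thm}
We prepare the two halves separately. Since $\Ei\leq E_2$ is known, the issue is whether Eve can profit from leaving Alice and Bob with a mixed state.

\subsection{A criterion for equality}
\begin{prop}\label{prop:crit}
Let $K$ be a certificate for $(V,\gamma)$, and suppose that $P'KP'=0$ for some admissible projection $P'$. Then $\Ei(V)=E_2(V)=\frac12I(\gamma)$.
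\end{prop}
For the proof, we first show that against homodyne detection Eve's first order condition is sufficient for a global minimum.

\begin{lem}\label{lem:global}
Let $P$ be admissible. If $\frac{d}{ds}|_{s=0}I_P(\gamma+s(\tau-\gamma))\geq0$ for all $\tau\in\T(V)$, then $\gamma$ minimises $I_P$ on $\T(V)$.
\end{lem}
\begin{proof}
Write $I_P(\tau)=I(L\tau L^T)$, where $L$ has full row rank and selects the measured quadratures. We claim that the compact set $\mathcal X=\{L\tau L^T\mid\tau\in\T(V)\}$ is closed under the geometric mean.

Let $X=L\tau L^T$ and $X'=L\tau'L^T$ with $\tau,\tau'\in\T(V)$. The matrix $\tau_0=\tau\#\tau'$ satisfies (\ref{eq:heis}) and $\tau_0\leq V$. By (\ref{eq:ando}) and monotonicity,
\begin{align*}
 L\tau_0L^T\leq X\#X'\leq LVL^T .
\end{align*}
Put $\Delta=V-\tau_0$, $\Delta_L=L\Delta L^T$ and $Y=X\#X'-L\tau_0L^T$, so that $0\leq Y\leq\Delta_L$. Using the pseudoinverse $\Delta_L^+$, define
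\begin{align*}
 \tau_1:=\tau_0+\Delta L^T\Delta_L^+\,Y\,\Delta_L^+L\Delta .
\end{align*}
Then $\tau_0\leq\tau_1\leq\tau_0+\Delta L^T\Delta_L^+L\Delta\leq V$ and $L\tau_1L^T=X\#X'$. This proves the claim.

By repeated bisection, $\mathcal X$ contains the geodesic $X_s$ from $X_0=L\gamma L^T$ to any $X_1\in\mathcal X$. By assumption, the derivative of $I$ at $X_0$ in the direction $(X_s-X_0)/s$ is nonnegative. Letting $s\to0$, we see that the convex function $s\mapsto I(X_s)$ has nonnegative slope at $0$. Hence $I(X_1)\geq I(X_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $P=\id-P'$ and $R=\id-iK>0$. The assumption says that $P'RP'=P'$. Hence $R^{1/2}P'R^{1/2}$ is an orthogonal projection, and $P'\leq R^{-1}$. Since $\Ca(iK)=2R^{-1}-\id$, Lemma \ref{lem:identity} gives
\begin{align*}
 2\big(P\oplus(P-\id)\big)=Z+(2P-\id)^\R=2(R^{-1}-P')^\R-\Lambda_K .
\end{align*}
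Let $\tau\in\T(V)$ and pair both sides with $[\tau-\gamma]$. The first term on the right contributes a nonnegative number by (\ref{eq:passive}), applied in the frame of $\gamma$ to $t^{1/2}(R^{-1}-P')t^{1/2}\oplus0$. So does the second, because $\tr(\Lambda_K[\tau-\gamma])\leq\tr(\Lambda_K[V-\gamma])=0$. Lemmata \ref{lem:deriv} and \ref{lem:global} now yield
\begin{align*}
 \min_{\tau\in\T(V)}I_P(\tau)=I_P(\gamma)=\tfrac12I(\gamma).
\end{align*}
Let $\Gamma_A$ and $\Gamma_B$ equal the pure covariance matrix $\varepsilon P+\varepsilon^{-1}P'$ in the coordinates $\alpha$ and $\beta$, and $\id$ on the unpaired modes. By data processing, $I(\tau+\Gamma_A\oplus\Gamma_B)\geq I(L\tau L^T+\varepsilon\id)$. As $\varepsilon\to0$, the right hand side tends to $I_P(\tau)$ uniformly on $\T(V)$. With Lemma \ref{lem:upper} we obtain $\frac12I(\gamma)\leq\Ei(V)\leq E_2(V)\leq\frac12I(\gamma)$.
\end{proof}

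\subsection{A six-mode state with a gap}
Let $\gamma$ consist of three two-mode squeezed states with $\tanh2r_j=t_j:=j/4$. Put
\begin{align*}
 K=\frac12\begin{pmatrix}0&\id_2&-\id_2\\-\id_2&0&\id_2\\ \id_2&-\id_2&0\end{pmatrix},\qquad
 N=\begin{pmatrix}\id_6\\-K\end{pmatrix},
\end{align*}
and define $V_\star\geq\gamma$ by
\begin{align}
 [V_\star-\gamma]=NN^T. \label{eq:example}
\end{align}
Since $\|K\|=\sqrt3/2$ and $(K\ \ \id)N=0$, the matrix $K$ is a certificate. By Theorem \ref{thm:cert},
\begin{align*}
 E_\star:=E_2(V_\star)=-\frac12\sum_{j=1}^3\log(1-t_j^2).
\end{align*}
For this $K$, the criterion of Proposition \ref{prop:crit} asks for three mutually orthogonal lines in a plane, so it cannot be met.

\begin{prop}\label{prop:gap}
The matrix $V_\star$ satisfies (\ref{eq:gap}) for some $\delta>0$.
\end{prop}
The idea is as follows. To come close to $E_\star$, Alice and Bob must essentially measure an admissible projection. Eve then learns only the part of the noise in $x$ that lies along the measured directions. The remaining noise enters $y$ through $K$ and lowers the measured correlations.

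\begin{proof}
For $k$ copies we sort the pairs by $j$ and keep the names $\gamma,c,t,\theta,K,N$. Thus $t=\bigoplus_jt_j\id_{2k}$, the blocks $\id_2$ in $K$ become $\id_{2k}$, and $kE_\star=\frac12\tr\log c$ with $c$ of size $6k$.

Suppose the claim is false. Then there is a sequence of integers $k$ and measurements $\Gamma=\Gamma_A\oplus\Gamma_B$ along which
\begin{align}
 \min_{\tau\in\T(V_\star^{\oplus k})}I(\tau+\Gamma)\geq kE_\star-o(k). \label{eq:contra}
\end{align}
Here $o(k)$ denotes a quantity whose ratio to $k$ tends to zero along the sequence; $k$ itself may stay bounded. For matrices of size $O(k)$, write $X\simeq Y$ if the Frobenius norm satisfies $\|X-Y\|_F^2=o(k)$. This relation is preserved by sums, by transposition, and by multiplication with matrices of bounded operator norm. By the Cauchy--Schwarz inequality it implies $\tr X=\tr Y+o(k)$.

\paragraph*{First step: the measurements are almost projections.}
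In the coordinates $(\alpha,\beta)$ put
\begin{align*}
 P=c^{1/2}(c+\Gamma_A)^{-1}c^{1/2},\qquad Q=c^{1/2}(c+\Gamma_B)^{-1}c^{1/2}.
\end{align*}
Then $0<P,Q<\id$ and $\gamma+\Gamma=c^{1/2}(P^{-1}\oplus Q^{-1}+\theta)c^{1/2}$. Hence
\begin{align*}
 I(\gamma+\Gamma)&=-\tfrac12\log\det(\id-P^{1/2}tQtP^{1/2}),\\
 I(\gamma+\Gamma_A\oplus0)&=-\tfrac12\log\det(\id-P^{1/2}t^2P^{1/2}).
\end{align*}
By (\ref{eq:contra}) and Lemma \ref{lem:upper}, both numbers equal $kE_\star+o(k)$. The gradient of $X\mapsto-\log\det(\id-X)$ is at least $\id$ for $0\leq X<\id$. So the second number exceeds the first by at least
\begin{align*}
 \tfrac12\tr\big(P^{1/2}t(\id-Q)tP^{1/2}\big)\geq\tfrac12\|(\id-Q)tP\|_F^2 .
\end{align*}
Thus $tP\simeq QtP$. Exchanging Alice and Bob and transposing gives $Qt\simeq QtP$. It follows that $tP\simeq Qt$, and then that $t^2P\simeq tQt\simeq Pt^2$.

The $(i,j)$ block of $t^2P-Pt^2$ is $(t_i^2-t_j^2)P_{ij}$, and the $t_j$ are distinct. So $P\simeq P_0:=P_1\oplus P_2\oplus P_3$, where the $P_j$ are the diagonal blocks of $P$. The matrix $P_0$ commutes with $t$ and satisfies $0\leq P_0\leq\id$. The relations above now give
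\begin{align}
 P\simeq Q\simeq P_0\simeq P_0^2. \label{eq:proj}
\end{align}

\paragraph*{Second step: they are almost admissible.}
From $\Gamma_A\geq\pm i\sigma$ we get $P^{-1}-\id\geq\pm i\sigma c^{-1}$, and so $P-P^2\geq\pm iP\sigma c^{-1}P$. For Hermitian matrices, $Y\geq\pm X$ implies $\|Y\|_F^2-\|X\|_F^2=\tr[(Y-X)(Y+X)]\geq0$. With (\ref{eq:proj}) we conclude that $P_0\sigma P_0\simeq0$. Therefore
\begin{align*}
 D:=\id-P_0-\sigma P_0\sigma^T\qquad\text{satisfies}\qquad D^2\simeq D .
\end{align*}
Next we expand the logarithm. As $\|t\|=3/4$, the series divided by $k$ converges uniformly, and (\ref{eq:proj}) gives
\begin{align*}
 I(\gamma+\Gamma_A\oplus0)=\sum_{l\geq1}\frac{\tr(t^2P)^l}{2l}
 =\sum_{l\geq1}\frac{\tr(t^{2l}P_0)}{2l}+o(k)=\tr(P_0\log c)+o(k).
\end{align*}
The left hand side is $\frac12\tr\log c+o(k)$. Hence $\tr(D\log c)=o(k)$, and so $\tr(D^2\log c)=o(k)$. Since $\log c$ is bounded below by a positive constant, $D\simeq0$. With $P':=\id-P_0$ and $P_j':=\id-P_j$ this yields
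\begin{align}
 \sigma P_0\sigma^T\simeq P',\qquad \tr P_j'=k+o(k),\qquad \tr (P_j')^2=k+o(k). \label{eq:adm}
\end{align}

\paragraph*{Third step: Eve's reply.}
Define $W$ by $[W]=NP'N^T$. Then $0\leq W\leq V_\star^{\oplus k}-\gamma$, so $\gamma+sW\in\T(V_\star^{\oplus k})$ for $s\in[0,1]$. Let $f(s)=I(\gamma+sW+\Gamma)$.

With $U=P\oplus Q$, the gradient of $I$ at $\gamma+\Gamma$ is
\begin{align*}
 \tfrac12c^{-1/2}\big(U-(U^{-1}+\theta)^{-1}\big)c^{-1/2}
 =-\tfrac12c^{-1/2}\sum_{l\geq1}(-U\theta)^lU\,c^{-1/2}\simeq G_{P_0},
\end{align*}
again by (\ref{eq:proj}). The operator norm of $W$ is bounded independently of $k$. Hence (\ref{eq:GP}) and (\ref{eq:adm}) give
\begin{align*}
 f'(0)=\tfrac12\tr(P_0P')-\tfrac12\tr(P'KP'K^T)+o(k)=-\frac18\sum_{i\neq j}\tr(P_i'P_j')+o(k).
\end{align*}
The three matrices $P_j'$ all act on $\R^{2k}$. By the Cauchy--Schwarz inequality and (\ref{eq:adm}),
\begin{align*}
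 \sum_{i\neq j}\tr(P_i'P_j')=\tr\Big(\sum_jP_j'\Big)^2-\sum_j\tr (P_j')^2\geq\frac{(3k)^2}{2k}-3k+o(k)=\frac32k+o(k).
\end{align*}
So $f'(0)\leq-\frac3{16}k+o(k)$.

The two marginal terms of $f$ are concave in $s$, and $\tr(XY)^2$ is monotone in each of $X,Y\geq0$. Therefore
\begin{align*}
 f''(s)\leq\tfrac12\tr\big((\gamma+sW+\Gamma)^{-1}W\big)^2\leq\tfrac12\tr\big(\gamma^{-1}(V_\star^{\oplus k}-\gamma)\big)^2\leq bk
\end{align*}
for a constant $b\geq1$ that depends only on $V_\star$. Since $f(0)\leq kE_\star$, the choice $s=3/(16b)$ gives
\begin{align*}
 f(s)\leq kE_\star-\frac{9k}{512\,b}+o(k).
\end{align*}
This contradicts (\ref{eq:contra}).
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\min\{n_A,n_B\}\leq2$, and assume first that $V>i\sigma$. An optimal $\gamma$ has $m\leq2$ entangled pairs. If $m=0$, both measures vanish. Otherwise let $K$ be a certificate from Theorem \ref{thm:cert}, with $2\times2$ blocks $K_{ij}$. Choose any unit vector $u_1\in\R^2$. If $m=2$, also choose a unit vector $u_2$ orthogonal to $K_{21}u_1$. The projection $P'=\bigoplus_ju_ju_j^T$ is admissible, and $P'KP'=0$ because $K$ is antisymmetric. Proposition \ref{prop:crit} gives $\Ei(V)=E_2(V)$.

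For general $V$ and $\varepsilon>0$, equation (\ref{eq:gie}) shows that
\begin{align*}
 \Ei(V)\geq\Ei(V+\varepsilon\id)=E_2(V+\varepsilon\id).
\end{align*}
As $\varepsilon\to0$, a subsequence of the minimisers on the right converges to a pure matrix below $V$. Since $E_2(V+\varepsilon\id)$ is monotone in $\varepsilon$, this implies
\begin{align}
 \lim_{\varepsilon\to0}E_2(V+\varepsilon\id)=E_2(V). \label{eq:limit}
\end{align}
Together with Lemma \ref{lem:upper}, the first claim follows.

If $n_A,n_B\geq3$, take $V=V_\star\oplus\id$ with additional vacuum modes on either side. By Lemma \ref{lem:eve}, $E_2(V)=E_\star$, and the elements of $\T(V^{\oplus k})$ are the matrices $\tau\oplus\id$ with $\tau\in\T(V_\star^{\oplus k})$. Let $\Gamma_A'$ and $\Gamma_B'$ be the covariance matrices obtained from $\Gamma_A$ and $\Gamma_B$ by applying (\ref{eq:schur}), with $\Gamma=\id$, to the additional modes. Schur's determinant formula gives
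\begin{align*}
 I(\tau\oplus\id+\Gamma_A\oplus\Gamma_B)=I(\tau+\Gamma_A'\oplus\Gamma_B').
\end{align*}
Hence $\Ei(V^{\oplus k})\leq\Ei(V_\star^{\oplus k})$, and Proposition \ref{prop:gap} applies.
\end{proof}

\subsection{Additivity properties}
Identical copies do not close the gap, but a single phase-conjugated copy does.

\begin{thm}\label{thm:conj}
Every covariance matrix $V$ satisfies $\Ei(V\oplus\overline V)=2E_2(V)$. In particular, neither $\Ei$ nor its regularisation $\limsup_k\frac1k\Ei(V^{\oplus k})$ is additive.
\end{thm}
\begin{proof}
Both measures are invariant under phase conjugation, so $\Ei(V\oplus\overline V)\leq E_2(V\oplus\overline V)\leq2E_2(V)$. For the reverse inequality we may assume $V>i\sigma$, by (\ref{eq:gie}) and (\ref{eq:limit}).

Let $\gamma$ be optimal and in normal form, with certificate $K$. Phase conjugation fixes $\gamma$ and maps $(x,y)$ to $(\zeta x,-\zeta y)$. So $K\oplus(-\zeta K\zeta)$ is a certificate for $(V\oplus\overline V,\gamma\oplus\gamma)$. As a bilinear form it vanishes on
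\begin{align*}
 \mathcal U=\{(v,\zeta v)\mid v\in\R^{2m}\}.
\end{align*}
This subspace is invariant under $t\oplus t$, and $\sigma\mathcal U=\mathcal U^\perp$ because $\sigma\zeta=-\zeta\sigma$. The projection onto $\mathcal U$ is therefore admissible, and Proposition \ref{prop:crit} gives $\Ei(V\oplus\overline V)=I(\gamma)=2E_2(V)$.

Finally, $E_2(V_\star^{\oplus k})=kE_\star$ by Theorem \ref{thm:cert}. Thus $\Ei((V_\star\oplus\overline V_\star)^{\oplus k})=2kE_\star$, whereas $\Ei(V_\star^{\oplus k})+\Ei(\overline V_\star^{\oplus k})\leq2k(E_\star-\delta)$.
\end{proof}

\section{An operational bound for interactive protocols}\label{sec:key}
In the definition of $\Ei$, Alice and Bob measure all their modes at once. We now let them alternate between partial measurements and public discussion.

\subsection{Operations for key distillation}
Alice and Bob share $k$ copies of a Gaussian state with covariance matrix $V$, and Eve holds a purification. Each party keeps a classical record. A \emph{Gaussian protocol} is a finite sequence of the following steps, whose parameters may depend in any measurable way on the record of the acting party:
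\begin{itemize}
 \item[(O1)] Add a mode in the vacuum state.
 \item[(O2)] Apply a Gaussian unitary to one's own modes.
 \item[(O3)] Measure the position of one mode, record the result and discard the mode.
 \item[(O4)] Draw a random variable and record it.
 \item[(O5)] Announce a function of one's record. It is added to both records and given to Eve.
\end{itemize}
Mixed ancillas, Gaussian channels and general Gaussian measurements are combinations of these steps, since discarding a mode amounts to measuring it and ignoring the result. The decision whether to measure may also depend on the record, because a mode can be conditionally swapped with an ancilla.

At the end, the parties compute keys $\kappa_A,\kappa_B\in\{1,\ldots,M\}$ from their records. The protocol is \emph{$\varepsilon$-secure} if the final state is within trace distance $\varepsilon$ of one in which the keys are equal, uniform, and independent of the announcements and of Eve's system.

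\begin{dfn}
The \emph{Gaussian key rate} $R_\leftrightarrow(V)$ is the supremum of $\limsup_k\frac1k\log M_k$ over sequences of $\varepsilon_k$-secure Gaussian protocols on $k$ copies with $\varepsilon_k\to0$.
\end{dfn}

\begin{thm}\label{thm:key}
For every covariance matrix $V$ we have $R_\leftrightarrow(V)\leq E_2(V)$. If $V$ is pure, then $R_\leftrightarrow(V)=\frac12\log\det V_A$.
\end{thm}

\subsection{Proof of the bound}
Let $\gamma\leq V$ be optimal for $E_2(V)$. The initial state is a mixture of displaced copies of the pure state $\gamma^{\oplus k}$, with a normally distributed displacement $d$ \cite{WGK04}. Eve can obtain $d$ by measuring her purification. For the analysis we count $d$ as a first announcement, which the parties do not use. Let $F$ be the list of announcements made so far, and let $X_A$ and $X_B$ be the two records. Both contain $F$.

We use the classical description of Gaussian operations by Wigner functions (see e.g.\ \cite{BRS12}). Given $d$, draw a phase space point $(\xi_A,\xi_B)$ from the Wigner function of the displaced pure state. Step (O1) appends two independent coordinates with the vacuum distribution, and (O2) applies an affine symplectic map. Step (O3) moves a position coordinate to the record and deletes the conjugate momentum. By induction over the steps, this process reproduces the joint distribution of the records. Moreover, conditional on both records, the quantum state is a pure Gaussian state and $(\xi_A,\xi_B)$ is distributed according to its Wigner function. Let $e\geq0$ be the entanglement (\ref{eq:pure}) of this state.

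In terms of Shannon's conditional mutual information, define
\begin{align}
 \Phi:=I(X_A:X_B|F)+I(\xi_A:X_B|X_A)+I(X_A:\xi_B|X_B)+\mathbb E\,e . \label{eq:potential}
\end{align}
The two middle terms measure what each party's modes can still reveal about the other's record. All variables take values in standard Borel spaces, and we only add nonnegative terms, so the chain rule applies without finiteness assumptions.

\begin{lem}\label{lem:potential}
None of the steps (O1)--(O5) increases $\Phi$.
\end{lem}
\begin{proof}
By (\ref{eq:pure}), $\Phi$ is symmetric in the two parties. We may therefore assume that Alice acts.

Consider one of the steps (O1)--(O4). By the chain rule, the first two terms of (\ref{eq:potential}) add up to $I(X_A\xi_A:X_B|F)$. The step is a Markov kernel acting on $(X_A,\xi_A)$, so this sum cannot increase. Steps (O1), (O2) and (O4) leave the last two terms unchanged. In step (O3) with result $q$, the third term grows by $I(q:\xi_B|X_AX_B)$. Given the old records, $(q,\xi_B)$ is normally distributed. If $\gamma_B$ and $\gamma_B'$ are Bob's covariance matrices before and after the step, then by (\ref{eq:pure})
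\begin{align*}
 I(q:\xi_B|X_AX_B)=\mathbb E\Big[\frac12\log\frac{\det\gamma_B}{\det\gamma_B'}\Big]=\mathbb E\,[e-e'].
\end{align*}
So the sum of the last two terms is unchanged in this case too.

Now let Alice announce a function $g$ of $X_A$. The second and fourth terms do not change. The first and third add up to $I(X_A:X_B\xi_B|F)$ before the step and to $I(X_A:X_B\xi_B|Fg)$ after it. Since
\begin{align*}
 I(X_A:X_B\xi_B|F)=I(g:X_B\xi_B|F)+I(X_A:X_B\xi_B|Fg),
\end{align*}
their sum does not increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Initially $X_A=X_B=F=d$, so $\Phi=kE_2(V)$. By Lemma \ref{lem:potential} and data processing, the final keys satisfy
\begin{align*}
 I(\kappa_A:\kappa_B|F)\leq kE_2(V).
\end{align*}
Suppose the protocol is $\varepsilon$-secure. Then $\kappa_A\neq\kappa_B$ with probability at most $\varepsilon$, and Fano's inequality gives $H(\kappa_A|\kappa_BF)\leq\varepsilon\log M+\log2$. Measuring Eve's system does not increase the trace distance. Hence the conditional distribution of $\kappa_A$ given $F$ has total variation distance at most $2\varepsilon$ from the uniform one, on average over $F$. A distribution at distance $\eta$ from uniform has entropy at least $(1-\eta)\log M-\log2$, as one sees by applying Fano's inequality to a maximal coupling. So $H(\kappa_A|F)\geq(1-2\varepsilon)\log M-\log2$. Altogether,
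\begin{align*}
 (1-3\varepsilon)\log M\leq kE_2(V)+2\log2,
\end{align*}
which proves the bound.

For pure $V$, the rate $\frac12\log\det V_A=E_2(V)$ is achieved by homodyne detection and one-way communication \cite{LMA23}.
\end{proof}

\section{Discussion and open questions}\label{sec:disc}
We have seen that $E_2$ bounds every Gaussian key distillation protocol, but that it differs from the intrinsic entanglement on some states as soon as both parties hold three modes.

\subsection{Comparison to existing results}
The closest earlier work is \cite{LMA23}. Theorem \ref{thm:main} extends its equality result from $1+1$ modes to all states of $2+n$ modes, with arbitrary position-momentum correlations, and shows that this range of sizes cannot be enlarged. The identity in Theorem \ref{thm:conj} can also be reduced to the equality result of \cite{LMA23} and the additivity of $E_2$, since $V\oplus\overline V$ has no position-momentum correlations in suitable local coordinates. The failure of additivity, however, needs the state $V_\star$. An advantage of phase-conjugated over identical copies is known from the estimation of coherent states \cite{CI01}.

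Theorem \ref{thm:key} halves the bound of \cite{LMA23} for interactive protocols, and the new constant is optimal. For an entangled pure Gaussian state, the R\'enyi-2 entropy of a marginal is strictly smaller than its von Neumann entropy, which is the unrestricted key rate. Interactive Gaussian protocols are thus suboptimal for all such states. For a two-mode squeezed state, the bound $2E_2$ shows this only at weak squeezing.

Several of our tools come from elsewhere. The Cayley description of the pure states below $V$ is taken from \cite{ILW16}. Geodesic convexity of $I$ and the use of the geometric mean on covariance matrices follow \cite{LHAW17}. Observables of Einstein--Podolsky--Rosen type, like those singled out by a certificate, were used to compute the entanglement of formation of two modes in \cite{GWK03,Ade26}. Bounding a key rate by a function that no step of a protocol can increase is a classical method, see \cite{Mau93,GA10}.

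Gao and Adesso recently proved that Gaussian decompositions are optimal for the entanglement of formation of all Gaussian states, including its R\'enyi versions of order above one \cite{GA26a,GA26b}. By their result, $E_2$ is also the unrestricted R\'enyi-2 entanglement of formation. Our proofs do not use this.

\subsection{Open questions}
\begin{enumerate}
 \item How large can $E_2/\Ei$ be? Our proof does not give a numerical value for $\delta$.
 \item Is $\Ei(V^{\oplus k})=k\,\Ei(V)$? The violation of additivity in Theorem \ref{thm:conj} uses two different states.
 \item Is $R_\leftrightarrow$ bounded by the regularisation of $\Ei$? For $V_\star$ this would improve on Theorem \ref{thm:key}.
 \item Does the bound of Theorem \ref{thm:key} hold for every fixed error $\varepsilon<1$?
\end{enumerate}

\appendix
\section{The states that Eve can prepare}\label{app:eve}
\begin{proof}[Proof of Lemma \ref{lem:eve}]
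We begin with the second claim. Let $\tau\in\T(V\oplus\id)$. Its second diagonal block is a covariance matrix below $\id$. It has determinant at least one, so it equals $\id$. The positive semidefinite matrix $V\oplus\id-\tau$ then has a vanishing diagonal block, and its off-diagonal blocks must vanish too.

Every matrix $V_{AB|E}$ lies in $\T(V)$ by (\ref{eq:schur}). Since $\T(V)$ is compact and $I$ is continuous, (\ref{eq:gie}) follows once we show that these matrices are dense in $\T(V)$. This statement is invariant under global symplectic transformations of $AB$. By Williamson's theorem and the first paragraph, we may assume that $V=D=\bigoplus_jd_j\id_2$ with all $d_j>1$. A purification is then
\begin{align*}
 \begin{pmatrix}D&C\\C&D\end{pmatrix},\qquad C=(D^2-\id)^{1/2}\zeta .
\end{align*}
For $i\sigma\leq\tau<D$ put $\Gamma_E=C(D-\tau)^{-1}C-D$. Since $(D-i\sigma)^{-1}=(D+i\sigma)(D^2-\id)^{-1}$,
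\begin{align*}
 \Gamma_E\geq C(D-i\sigma)^{-1}C-D=\zeta(D+i\sigma)\zeta-D=-i\sigma .
\end{align*}
Complex conjugation shows that $\Gamma_E$ is a covariance matrix, and by construction $D-C(D+\Gamma_E)^{-1}C=\tau$. An arbitrary $\tau\in\T(D)$ is the limit of the covariance matrices $(1-\varepsilon)\tau+\varepsilon\id<D$.
\end{proof}

\end{document}
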